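\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{Complete Asymptotics and De-Poissonisation in the Online Selection of Increasing Subsequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the length of the increasing subsequence chosen by the optimal online strategy. For Poisson arrivals we expand the mean and every other cumulant to all orders. For a sample of fixed size $n$ the mean was known within $O(1)$. We show that, up to $O(1/n)$, it equals the Poisson mean at horizon $n+\frac18\log n+b$ for a constant $b$, and we find the variance within $o(1)$. In both models we obtain the exact asymptotics of point probabilities, including large deviations.
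\end{abstract}

\paragraph{1. Introduction}
Let independent marks with a known continuous distribution be revealed one by one, each to be taken or dropped for good as it appears. The marks taken must increase, and the aim is to take as many as possible on average. The marks either arrive by a unit-rate Poisson process over horizon $t$, or form a sample of fixed size $n$. Write $L(t)$ and $L_n$ for the lengths achieved by the optimal strategies, and $v(t)$ and $v_n$ for their means. How do these lengths behave, and what is it worth to know the number of marks in advance?

Both problems go back to Samuels and Steele \cite{SS}, who proved $v_n\sim v(n)\sim\sqrt{2n}$. In the Poisson model Bruss and Delbaen \cite{BD1,BD2} located the mean and the variance within $O(\log t)$ and proved a central limit theorem. The sharpest results we know of are those of Gnedin and Seksenbayev \cite{GS},
\begin{equation}\label{old1}
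v(t)=\sqrt{2t}-\frac1{12}\log t+c^*+\frac{\sqrt2}{144\sqrt t}+O(t^{-1}),
\end{equation}
together with an expansion of the variance up to $O(t^{-1/2}\log t)$.

Less is known for the fixed sample, whose state is two-dimensional. Arlotto, Nguyen and Steele \cite{ANS} proved the central limit theorem, which was recently extended to knapsack problems in \cite{AKX}. The best estimates of the moments, from \cite{Se} and \cite{ANS} respectively, are
\begin{equation}\label{old2}
v_n=\sqrt{2n}-\frac1{12}\log n+O(1),\qquad \Var\,L_n=\frac{\sqrt{2n}}3+O(\log n).
\end{equation}
Both papers point out that de-Poissonisation gave them only the one-sided bound $v(n)\le v_n$, the difficulty being that the two optimal strategies differ.

In this paper we continue (\ref{old1}) to all orders and do the same for every cumulant of $L(t)$. We then improve (\ref{old2}) to
\begin{align}
v_n&=v\left(n+\tfrac18\log n+b\right)+O(n^{-1}),\label{new1}\\
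\Var\,L_n&=\Var\,L(n)-\tfrac12+O(n^{-1/2+\epsilon}),\label{new2}
\end{align}
for a constant $b$ and every $\epsilon>0$. In particular, the bounded remainder of $v_n$ in (\ref{old2}) converges, and its limit is the Poisson constant $c^*$. In both models we also sharpen the central limit theorem to an asymptotic formula for the probability of length $j$, valid whenever $j$ is of the order of the mean. The results are collected in Theorem \ref{final}.

The square-root scale, the matching of test functions and the limiting renewal process come from \cite{SS,BG,Se,GS}. We replace the coupling of \cite{GS} by a resolvent estimate, which tolerates complex kernels and so applies to the generating function. The passage to the fixed sample rests on a barrier for the two-dimensional recursion.

Notation. Throughout, $z=\sqrt{2t}$, which is $\sqrt2$ times the size variable in \cite{GS}. We write $C,c$ for positive constants that may change from line to line. Derivatives of Lipschitz functions are understood almost everywhere.

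\paragraph{2. The optimality equations}
Take the marks uniform on $[0,1]$. The state in the Poisson problem is the mean number $t$ of future marks exceeding the last selection. We use from \cite{SS,BD1} that $v$ is continuously differentiable, increasing and concave, that $v(t)\sim\sqrt{2t}$, and that
\begin{equation}\label{DP}
tv'(t)=\int_0^t(v(s)+1-v(t))_+\dd s,\qquad v(0)=0.
\end{equation}
Let $v(t_1)=1$. On $[0,t_1]$ we have $v'(t)=(1-e^{-t})/t$, so $t_1>1$. Define $\tau=\tau(t)$ by $v(\tau)=(v(t)-1)_+$, and put $h=t-\tau$. The optimal strategy accepts a mark when this moves the state into the \emph{window} $[\tau,t]$. Differentiating,
\begin{equation}\label{diff}
(tv')'=1-hv'\ge0,\qquad \tau'=v'(t)/v'(\tau)\quad(t>t_1),
\end{equation}
where the inequality holds because $hv'(t)\le v(t)-v(\tau)\le1$. Thus $\tau$ and $v''$ are locally Lipschitz.

Put $u(z)=v(t)$ and define the \emph{control} $\theta=\theta(z)\le z$ by $\tau=(z-\theta)^2/2$. Concavity and $v\sim\sqrt{2t}$ imply $u'\to1$, hence $\theta\to1$. Substituting $s=(z-y)^2/2$ in (\ref{DP}) gives $u'={\cal I}u$ for large $z$, where
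$${\cal I}g(z)=2\int_0^2(g(z-y)+1-g(z))_+(1-y/z)\dd y.$$

For the fixed sample, let $V_k(p)$ be the optimal value when $k$ marks remain and the interval above the last selection has length $p$. Then $v_n=V_n(1)$, $V_0=0$ and $V_{k+1}=SV_k$, where
$$Sg(p)=(1-p)g(p)+\int_0^p\max\{g(p),g(q)+1\}\dd q.$$
The operator $S$ is monotone, and for $k\ge1$ the function $V_k$ is continuous and strictly increasing \cite{ANS}. With $k+1$ marks to go, a mark is accepted when the new length falls in $[q_k,p]$, where $V_k(q_k)=(V_k(p)-1)_+$. Whenever a state $(k,p)$ is in view we write
$$t=kp\le k,\qquad \tau_k=kq_k.$$

\paragraph{3. A stability lemma}
We need the Paley--Wiener theorem \cite[Ch.~2, Theorem 4.1]{GLS}. If $a\in L^1(\mathbb R_+)$ has Laplace transform with $1+\hat a(s)\ne0$ for ${\rm Re}\,s\ge0$, then there is $r\in L^1(\mathbb R_+)$ such that $d+a*d=g$ implies $d=g-r*g$ for locally integrable $d$.

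\begin{lemma}\label{stab}
Let $K_0\ge0$ be a function on $[0,2]$ with $0<\int K_0<\infty$. There is $\varepsilon>0$, depending only on $K_0$, with the following property. If $N\ge2$ and a complex-valued $w\in C^1$ satisfies, for large $z$,
$$w'(z)=\int_0^2K(z,y)(w(z-y)-w(z))\dd y+O\big(z^{-N}(1+|w(z)|)\big),$$
where $\int_0^2|K(z,y)-K_0(y)|\dd y\le\varepsilon$, then $w'(z)=O(z^{-N})$. The bound is uniform over families for which the hypotheses are uniform and $w,w'$ are locally uniformly bounded.
\end{lemma}
\begin{proof}
Let $a(y)=\int_y^2K_0$ on $[0,2]$, and $a=0$ elsewhere. Then
$$s(1+\hat a(s))=s+\int_0^2K_0(y)(1-e^{-sy})\dd y$$
has positive real part for ${\rm Re}\,s\ge0$, $s\ne0$, and $\hat a(0)>0$. Since $\hat a$ is entire and tends to $0$ at infinity in ${\rm Re}\,s\ge-1$, the function $1+\hat a$ has no zeros in some half-plane ${\rm Re}\,s\ge-\mu$ with $\mu>0$. Applying the Paley--Wiener theorem to $a(y)e^{\mu y}$, we see that the resolvent $r$ of $a$ satisfies $R:=1+\int|r(y)|e^{\mu y}\dd y<\infty$. Set $\varepsilon=1/(4Re^{2\mu})$.

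Take $z_0\ge N/\mu$ large, so that $(x/(x-y))^N\le e^{\mu y}$ when $x-y\ge z_0$ and $y\ge 0$. Let $d=w'1_{[z_0,\infty)}$, $g=d+a*d$, and
$$X(z)=\max_{z_0\le x\le z}x^N|w'(x)|,\qquad Y(z)=1+\max_{z_0\le x\le z}|w(x)|.$$
Since $\int K_0(y)(w(x-y)-w(x))\dd y=-\int a(y)w'(x-y)\dd y$, the hypothesis gives
$$x^N|g(x)|\le2\varepsilon e^{2\mu}X(z)+CY(z),\qquad z_0\le x\le z,$$
where $C$ absorbs the values of $w'$ on $[z_0-2,z_0]$. From $d=g-r*g$ we get $X\le X/2+RCY$. Hence $|w'(z)|\le2RCz^{-N}Y(z)$, and $Y$ is bounded by Gronwall's inequality.
\end{proof}

\paragraph{4. Asymptotics I}
Consider test functions $g$ with $g'=1+a_1z^{-1}+\dots+a_Nz^{-N}$. By the implicit function theorem, the root $y\approx1$ of $g(z)-g(z-y)=1$ is analytic in $1/z$ at $0$. So is the defect $g'-{\cal I}g$, which vanishes at $1/z=0$. Its Taylor coefficients are polynomials in the $a_j$ with rational coefficients.

Adding $az^{-j}$ to $g'$ changes ${\cal I}g$ by $-2az^{-j}\int_0^1y\dd y+O(z^{-j-1})$, hence changes the defect by $2az^{-j}+O(z^{-j-1})$. We can therefore choose rational $a_1,a_2,\dots$ in turn, independently of $N$, so that the defect is $O(z^{-N})$.

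Let $w=u-g$. The difference of positive parts in ${\cal I}u-{\cal I}g$ equals $w(z-y)-w(z)$ times a number in $[0,1]$. As $u',g'\to1$, this number is eventually $1$ for $y<1$ and $0$ for $y>1$. So Lemma \ref{stab} applies with $K_0=2\cdot1_{[0,1]}$, and $w'=O(z^{-N})$.

To compute the coefficients it is convenient to regard $t$ as a function of $x=v(t)$. Then (\ref{DP}) reads $t=\dot t\int_{x-1}^x(t(x)-t(y))\dd y$ for $x\ge1$, which expands as $t=\dot t\,(\dot t/2!-\ddot t/3!+\cdots)$, the dot standing for $(1/u')\,{\rm d}/{\rm d}z$. Matching powers gives
$$\frac1{u'}=1+\frac1{6z}+\frac1{24z^2}+\frac5{432z^3}+\frac{119}{51840z^4}+\cdots.$$
Inverting this series and solving $u(z)-u(z-\theta)=1$ for $\theta$, we arrive at the following result.

\begin{thm}\label{mean}
The functions $u'$ and $\theta$ have asymptotic expansions to all orders in powers of $1/z$, with rational coefficients:
$$u'(z)=1-\frac1{6z}-\frac1{72z^2}-\frac1{432z^3}+\frac{31}{51840z^4}+\cdots,\qquad\theta(z)=1+\frac1{6z}+\frac1{8z^2}+\cdots.$$
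\end{thm}

Call a function \emph{regular} if, for every $N$, it agrees up to $O(z^{-N})$ with a finite linear combination of terms $z^j(\log z)^l$, with integer $j$ and $l\ge0$. If the derivative of a locally Lipschitz function is regular, then integration shows that the expansion of the function may be differentiated termwise. By Theorem \ref{mean} and (\ref{diff}), the functions $v',h,h',v'',v'''$ are regular, and
\begin{equation}\label{vbounds}
h=z+O(1),\qquad tv'=z/2+O(1),\qquad v'''=O((1+t)^{-5/2}).
\end{equation}

\paragraph{5. The generating function}
In this section we allow the strategy with any continuous control $0<\theta(z)\le z$ that has an expansion $\theta=1+\gamma/z+\cdots$ to all orders in powers of $1/z$. The optimal control has $\gamma=1/6$. The generating function $m(t)=m(t,\zeta)=\me e^{\zeta L(t)}$ is entire in $\zeta$, since the length is bounded by a Poisson variable. The first-step decomposition gives
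\begin{equation}\label{mgf}
tm'(t)=\int_\tau^t(e^\zeta m(s)-m(t))\dd s,\qquad m(0)=1.
\end{equation}

Let $H$ be the sum of a uniform variable on $[0,1]$ and an independent exponential variable with mean $1/2$. This is the renewal step of \cite{GS} on our scale. For real $\zeta$ define $\rho=\rho(\zeta)>-2$ by $\me e^{-\rho H}=e^{-\zeta}$, that is by
\begin{equation}\label{rho}
\rho+2=2e^\zeta\int_0^1e^{-\rho y}\dd y.
\end{equation}
The derivative ${\rm d}\zeta/{\rm d}\rho$ is a tilted mean of $H$, which decreases from $\infty$ to $0$. Therefore $\rho$ is analytic near the real axis, $\rho''>0$ on $\mathbb R$, and $\rho'$ maps $\mathbb R$ onto $(0,\infty)$. Put
\begin{equation}\label{Abeta}
A=2e^\zeta\int_0^1ye^{-\rho y}\dd y,\qquad\beta=\frac{1-A+2\gamma(e^{\zeta-\rho}-1)}{1+A},\qquad\nu=-\frac{\rho^2}{4A}.
\end{equation}

\begin{thm}\label{modphi}
Every real point has a complex neighbourhood in which, for each $N$ and uniformly in $\zeta$,
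$$\log m(t,\zeta)=\rho(\zeta)z+\beta(\zeta)\log z+\psi(\zeta)+\sum_{j=1}^{N-1}b_j(\zeta)z^{-j}+O(z^{-N}),\qquad t\to\infty,$$
with analytic functions $\psi,b_1,b_2,\dots$ that are real on the real axis.
\end{thm}
\begin{proof}
Let $G=\rho z+\beta\log z+o(1)$, with $G'$ a polynomial in $1/z$. The relative defect of $e^G$ in (\ref{mgf}) is
$$r(z)=G'(z)-2\int_0^\theta\big(e^{\zeta+G(z-y)-G(z)}-1\big)(1-y/z)\dd y.$$
It has an expansion in powers of $1/z$. The constant term vanishes by (\ref{rho}), and the next one by the choice of $\beta$. Adding $az^{-j}$ to $G'$ changes $r$ by $(1+A)az^{-j}+O(z^{-j-1})$, and $1+A\ne0$ near the real axis. So we can achieve $r=O(z^{-N-1})$ with coefficients analytic in $\zeta$.

The ratio $w=me^{-G}$, as a function of $z$, satisfies
$$w'(z)=\int_0^2K(z,y)(w(z-y)-w(z))\dd y-r(z)w(z),$$
with $K=2e^{\zeta+G(z-y)-G(z)}(1-y/z)1_{\{y<\theta\}}$. This kernel converges in $L^1$ to $2e^{\zeta-\rho y}1_{\{y<1\}}$. Take for $K_0$ the limit at the given real point. Then Lemma \ref{stab} applies in a disc that does not depend on $N$, and gives $w=\Psi(\zeta)+O(z^{-N})$ with $\Psi$ analytic.

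It remains to show $\Psi>0$ for real $\zeta$. In that case $w>0$ and $K\ge0$. Let $|r|<C/z^2$ for $z\ge z_0$, and put $\tilde w=we^{-C/z}$. Suppose the minimum of $\tilde w$ over some interval $[z_0-2,z]$ is attained at its endpoint $z>z_0$. Then $w(z-y)\ge w(z)$, so $w'\ge-|r|w$ and $\tilde w'(z)>0$, which is impossible. Hence $\tilde w$ is bounded below by its minimum on $[z_0-2,z_0]$. Now shrink the disc and set $\psi=\log\Psi$.
\end{proof}

By Cauchy's formula the expansion can be differentiated at $\zeta=0$, which gives complete expansions of all cumulants. The first Taylor coefficients are
\begin{equation}\label{taylor}
\rho=\zeta+\frac{\zeta^2}6+\frac{\zeta^3}{72}+\cdots,\qquad\beta=-\frac\zeta6+\frac{1-4\gamma}{24}\,\zeta^2+\cdots.
\end{equation}

From now on the strategy is optimal. Differentiating (\ref{mgf}) in $\zeta$, we find that $W(t)=\Var\,L(t)$ solves
\begin{equation}\label{var}
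tW'(t)=\int_\tau^t\big(W(s)-W(t)+(v(s)+1-v(t))^2\big)\dd s.
\end{equation}
Equations (\ref{mgf}) and (\ref{var}) show that $m'$ and $W'$ are Lipschitz on bounded intervals. Together with their $t$-derivatives, they also show that the first two derivatives of $\log m$ and of $W$ are regular. Hence, locally uniformly in $\zeta$,
\begin{equation}\label{mder}
\frac{m'}m=\frac\rho z+O(z^{-2}),\qquad\frac{m''}m=\frac{\rho^2}{z^2}+O(z^{-3}),\qquad W''=O(z^{-3}).
\end{equation}
In the variable $z$, equation (\ref{var}) expands as
$$\Big(2-\frac1{3z}-\frac1{18z^2}\Big)W_z-\frac13W_{zz}=\frac23-\frac1{18z}+O(z^{-3}),$$
whence $W_z=\frac13+\frac1{36z}+\frac1{108z^2}+O(z^{-3})$.

\paragraph{6. De-Poissonisation}
We start with a two-sided bound. Its lower half, for $p=1$, is in \cite{ANS}.

\begin{lemma}\label{sandwich}
Let $s_1=t_1$ and $s_{k+1}=s_ke^{1/s_k}$, so that $k\le s_k\le k+\frac12\log k+C$. Then
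$$v(kp)\le V_k(p)\le v(s_kp),\qquad k\ge1,\ 0\le p\le1.$$
\end{lemma}
\begin{proof}
For $k=1$ this is $v(p)\le p\le v(t_1p)$, which holds by concavity. By (\ref{DP}), the operator $S$ takes the function $v(sp)$ to $v(sp)+pv'(sp)$. This is at least $v((s+1)p)$ by concavity. It is at most $v(se^{1/s}p)$, because $tv'(t)$ is nondecreasing by (\ref{diff}). The claim follows by induction, as $S$ is monotone.
\end{proof}

Let $D_k(p)=V_k(p)-v(kp)$. The definition of $q_k$ gives
$$v(\tau_k)=\big(v(t)-1+D_k(p)-D_k(q_k)\big)_+ .$$
Comparing with $v(\tau)=(v(t)-1)_+$ and using concavity,
\begin{equation}\label{win0}
|\tau_k-\tau|\le|D_k(p)-D_k(q_k)|/v'(t).
\end{equation}
Also $\tau_k=\tau=0$ for $t\le1$, because $V_k(p)\le kp$. By the lemma and the monotonicity of $tv'$,
\begin{equation}\label{Dcrude}
0\le D_k(q)\le(s_k-k)pv'(t),\qquad q\le p.
\end{equation}
Consequently
\begin{equation}\label{win1}
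|\tau_k-\tau|\le Cp\log(k+1).
\end{equation}

To go further we must control how one-step errors accumulate. Define
$$T_kg(p)=(1-p+q_k)g(p)+e^\zeta\int_{q_k}^pg(q)\dd q,\qquad F_k(p)=m(kp,\zeta)e^{\nu(\zeta)p},$$
and $\omega(t)=h(t)\log(1+t)$. The function $\omega$ has order $t^2$ near $0$ and $z\log z$ at infinity. For real $\zeta$ the operator $T_k$ is positive, and we consider the condition
\begin{equation}\label{res}
|F_{k+1}-T_kF_k|\le Ck^{-2}\omega(t)F_k.
\end{equation}
It is trivial for $\zeta=0$, where $F_k\equiv1$ and $A=1$. For other $\zeta$ it is proved in Section 8.

\begin{lemma}\label{barrier}
Let $\zeta$ be real, and let $T_k$ be built from any thresholds $q_k\in[0,p]$ that satisfy {\rm(\ref{win1})} and {\rm(\ref{res})}. Let $0<\alpha\le\kappa<\lambda$, $(1+A)\alpha\ge\kappa$ and $0<\epsilon<1/2$. Suppose that $E_k(p)=O(p^\lambda)$ on $[0,1]$ for each fixed $k$, and that for all large $k$
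$$E_{k+1}\le T_kE_k+Ck^{-\kappa-1}\min(t^\lambda,t^{\alpha-\epsilon})F_k.$$
Then $E_k\le C'k^{-\kappa}t^\alpha F_k$ for all $k$ and $p$. The bound is uniform for $\zeta$ in a compact set on which the hypotheses are uniform.
\end{lemma}
\begin{proof}
Let $\chi(t)=\lambda$ for $t\le t_0$ and $\chi(t)=\alpha+t^{-\epsilon}$ for $t>t_0$, where $t_0$ is large. In particular $\chi$ is nonincreasing. Define $g$ by $tg'/g=\chi$ and $g(1)=1$, so that $g\asymp\min(t^\lambda,t^\alpha)$. Our barrier is
$$B_k(p)=k^{-\kappa}g(kp)F_k(p).$$
By the monotonicity of $\chi$,
$$\frac{g(t+p)}{g(t)}\ge(1+1/k)^{\chi(t+p)},\qquad\frac{g(s)}{g(t)}\le(s/t)^{\chi(t)}\quad(s\le t).$$
By (\ref{mder}), $F_{k+1}/F_k=1+O(p/(1+z))=1+O(k^{-1/2})$. Using also (\ref{res}) and $t\le k$, we obtain
\begin{equation}\label{margin}
k\,\frac{B_{k+1}-T_kB_k}{B_k}\ge\chi(t+p)-\kappa+J-Ck^{-1/2}\log k,
\end{equation}
where
$$J=e^\zeta\int_{\tau_k}^t\big(1-(s/t)^{\chi(t)}\big)\frac{F_k(s/k)}{F_k(p)}\dd s\ge0.$$

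If $t+p\le t_0$, the right-hand side of (\ref{margin}) is at least $(\lambda-\kappa)/2$ for large $k$. Otherwise, substitute $s=(z-y)^2/2$ in $J$. By (\ref{win1}) the upper limit for $y$ is $1+O(z^{-1}+k^{-1/2}\log k)$. Moreover
$$1-(s/t)^{\chi}=2\chi y/z+O(z^{-2}),\qquad F_k(s/k)/F_k(p)=e^{-\rho y}+O(z^{-1}),$$
the latter because $p-s/k=O(z/k)=O(1/z)$. Therefore
$$J=A\chi(t)+O(z^{-1}+k^{-1/2}\log k),$$
with a constant independent of $t_0$. Since $(1+A)\alpha\ge\kappa$, the right-hand side of (\ref{margin}) is at least
$$(t+1)^{-\epsilon}-Cz^{-1}-Ck^{-1/2}\log k.$$
As $\epsilon<1/2$ and $t\le k$, this exceeds $t^{-\epsilon}/2$ if first $t_0$ and then $k$ are taken large.

Thus, for $k\ge k_0$,
$$B_{k+1}-T_kB_k\ge ck^{-\kappa-1}\min(t^\lambda,t^{\alpha-\epsilon})F_k.$$
A large multiple of $B_k$ dominates $E_k$ for $k\le k_0$, and then for all $k$ by induction.
\end{proof}

\paragraph{7. Asymptotics II}
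We approximate $V_k(p)$ by $\widetilde V_k(p)=v(kp)+pf(kp)$. The terms of order $p^2$ in the recursion match if
\begin{equation}\label{feq}
t^2\big(f'(t)+\tfrac12v''(t)\big)=\int_\tau^t(sf(s)-tf(t))\dd s.
\end{equation}
On $[0,t_1]$ this is solved by $f=-tv''/2$, for which $(tf)'=te^{-t}/2$. Beyond $t_1$ we continue $f$ as the solution of the linear Volterra equation (\ref{feq}). Then $f'$ is locally Lipschitz.

Integration by parts, (\ref{DP}) and (\ref{diff}) give
$$\int_\tau^t(sv'(s)-tv'(t))\dd s=t(1-v'-hv')=t^2v''.$$
Write $f=v'\sigma$ and regard $\sigma$ as a function of $z$. By the last identity, (\ref{feq}) becomes
$$\sigma'(z)=2\int_0^\theta\frac{u'(z-y)}{u'(z)}\Big(1-\frac yz\Big)^2(\sigma(z-y)-\sigma(z))\dd y+\frac1{2z}-\frac{u''(z)}{2u'(z)}.$$
The kernel tends to $2\cdot1_{[0,1]}$. As in Section 4, adding $az^{-j}$ to the derivative of a test function changes the defect by $2az^{-j}+O(z^{-j-1})$. So Lemma \ref{stab} shows that $\sigma'(z)$ has a complete expansion in powers of $1/z$, starting with $1/(4z)$. Hence, for a constant $b$,
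\begin{equation}\label{sigma}
f(t)=v'(t)\big(\tfrac18\log t+b+O(t^{-1/2})\big).
\end{equation}
The function $f$ is regular, and by (\ref{feq}) so are $f'$ and $f''$. Thus, for all $t>0$,
\begin{equation}\label{fbounds}
|f''|\le C(1+t)^{-5/2}\log(2+t),\qquad|(tf)'|\le Cv'(t)\log(1+t).
\end{equation}

\begin{thm}\label{fixed}
Uniformly in $k\ge1$ and $0\le p\le1$,
$$V_k(p)=v(kp)+pf(kp)+O(p/k).$$
\end{thm}
\begin{proof}
Let $R_k=k^{-3}\min(t^3,t^{3/4})$. Taylor's formula, with (\ref{vbounds}) and (\ref{fbounds}), gives
$$\widetilde V_{k+1}-\widetilde V_k=pv'(t)+p^2\big(f'(t)+\tfrac12v''(t)\big)+O(R_k).$$
By (\ref{DP}) and (\ref{feq}) this says that
\begin{equation}\label{onestep}
\widetilde V_{k+1}(p)-\widetilde V_k(p)=\frac1k\int_\tau^t(a(s)+d(s))\dd s+O(R_k),
\end{equation}
where $a(s)=v(s)+1-v(t)$ and $d(s)=(sf(s)-tf(t))/k$. On the other hand,
$$S\widetilde V_k-\widetilde V_k=\frac1k\int_0^t(a(s)+d(s))_+\dd s.$$
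Extend the integrand in (\ref{onestep}) by zero to $[0,t]$. The two integrands then differ only where $|a|\le|d|$, and there by at most $|d|$.

By (\ref{fbounds}), $|d|\le\delta(1-a)$ with $\delta=C\log(1+t)/k$. For large $k$, the inequality $|a|\le|d|$ therefore forces $|a|\le|d|\le2\delta$. This cannot happen if $t\le1$, since then $a\ge1-v(1)>0$. If $t>1$, it happens on a set of length at most $4\delta/v'(t)$, and $\delta^2/(kv'(t))=O(R_k)$. Hence
\begin{equation}\label{supersol}
S\widetilde V_k=\widetilde V_{k+1}+O(R_k).
\end{equation}

Let $E_k=V_k-\widetilde V_k$ and $\zeta=0$. We have $V_{k+1}=T_kV_k+p-q_k$ and $T_k\widetilde V_k+p-q_k\le S\widetilde V_k$. So (\ref{supersol}) gives
$$E_{k+1}\le T_kE_k+CR_k.$$
Next let $T_k^\circ$ be the operator with threshold $\tau/k$. By optimality $V_{k+1}\ge T_k^\circ V_k+h/k$. So (\ref{onestep}) gives
$$-E_{k+1}\le T_k^\circ(-E_k)+CR_k.$$
For fixed $k$, induction in the recursion shows $V_k(p)=kp-k(k-1)p^2/4+O(p^3)$. The same expansion holds for $\widetilde V_k$, because $v(t)=t-t^2/4+O(t^3)$ and $f(t)=t/4+O(t^2)$. Now apply Lemma \ref{barrier} to $E_k$ and to $-E_k$, with $\alpha=1$, $\kappa=2$, $\lambda=3$ and $\epsilon=1/4$.
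\end{proof}

Taking $p=1$ and using (\ref{sigma}) and $v''(n)=O(n^{-3/2})$ proves (\ref{new1}).

The theorem also sharpens (\ref{win1}). For $q\in[q_k,p]$ we have $v(t)-v(kq)\le1+D_k(q)\le C$, by (\ref{Dcrude}). Hence (\ref{fbounds}), the theorem and (\ref{win0}) yield
\begin{equation}\label{win2}
|D_k(p)-D_k(q)|\le\frac{C\log(1+t)}k\quad(q_k\le q\le p),\qquad|\tau_k-\tau|\le\frac{C\omega(t)}k.
\end{equation}

\paragraph{8. The variance and the generating function for the fixed sample}
We shall use the following case of Lemma \ref{barrier}, for real $\zeta$ satisfying (\ref{res}). Suppose that $E_k(p)=O(p)$ for each fixed $k$, and that $E_{k+1}\le T_kE_k+Ck^{-2}\omega(t)F_k$. Then
\begin{equation}\label{cor}
E_k\le Ck^{-\delta}F_k\qquad\text{whenever }\ 0<\delta<\min\Big(\frac12,\frac A{1+A}\Big).
\end{equation}
Indeed, take $\lambda=1$, $\kappa<1$ close to $1$, $\alpha=\kappa-\delta$ and $\epsilon<1/2-\delta$. Since $t\le k$, we have $k^{-2}\omega\le k^{-\kappa-1}t^{\kappa-1}\omega$, so the hypothesis of the lemma holds. Also $k^{-\kappa}t^\alpha\le k^{-\delta}$.

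Let $W_k(p)$ be the variance of the number of selections from state $(k,p)$, and let $a_k(q)=V_k(q)+1-V_k(p)$. Conditioning on the first mark gives, with $\zeta=0$,
$$W_{k+1}=T_kW_k+\int_{q_k}^pa_k^2\dd q-\Big(\int_{q_k}^pa_k\dd q\Big)^2.$$
We try $\widetilde W_k(p)=W(kp)-p/2$. By (\ref{win2}), with errors $O(k^{-2}\omega)$ we may replace $a_k(q)$ by $v(kq)+1-v(t)$ and $\tau_k$ by $\tau$. So (\ref{mder}), (\ref{var}) and (\ref{DP}) give, each up to $O(k^{-2}\omega)$,
\begin{gather*}
\widetilde W_{k+1}-\widetilde W_k=pW'(t),\qquad \Big(\int_{q_k}^pa_k\dd q\Big)^2=\frac{(tv')^2}{k^2},\\
T_k\widetilde W_k-\widetilde W_k+\int_{q_k}^pa_k^2\dd q=pW'(t)+\frac{h^2}{4k^2}.
\end{gather*}
Moreover $h^2/4-(tv')^2=O(\omega)$. This follows from (\ref{vbounds}) for large $t$, and both terms are $O(t^2)$ for bounded $t$. Thus (\ref{cor}) applies to $|W_k-\widetilde W_k|$ with $A=1$, and taking $p=1$ proves (\ref{new2}).

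Next let $M_k(p,\zeta)$ be the generating function of the number of selections from state $(k,p)$, so that $M_{k+1}=T_kM_k$.

\begin{lemma}\label{fixedmgf}
For each compact interval $I\subset\mathbb R$ there are $\delta,\eta_0>0$ such that
$$M_k(p,\zeta)=m(kp,\zeta)e^{\nu(\zeta)p}+O\big(k^{-\delta}m(kp,\xi)\big),$$
uniformly in $k\geq 1$, $p\in[0,1]$ and $\zeta=\xi+i\eta$ with $\xi\in I$, $|\eta|\le\eta_0$.
\end{lemma}
\begin{proof}
Write $\bar m=m(t,\xi)$. For $s=t+O(1+z)$ we have $|m(s,\zeta)|\le m(s,\xi)\le C\bar m$. First let $t$ be large. By (\ref{mder}),
$$e^{-\nu p}(F_{k+1}-F_k)=pm'(t)+\frac{\rho^2t}{4k^2}\,m(t)+O(k^{-2}z\bar m).$$
By (\ref{win2}) and (\ref{mgf}),
$$e^{-\nu p}(T_kF_k-F_k)=pm'(t)+\frac{e^\zeta}k\int_\tau^tm(s)\big(e^{-\nu(t-s)/k}-1\big)\dd s+O(k^{-2}\omega\bar m).$$
Substituting $s=(z-y)^2/2$, the middle term becomes $-\nu At\,m(t)/k^2+O(k^{-2}z\bar m)$. Since $-\nu A=\rho^2/4$, we obtain
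$$F_{k+1}-T_kF_k=O(k^{-2}\omega\bar m).$$
This also holds for bounded $t$, where both $F_{k+1}-F_k$ and $T_kF_k-F_k$ equal $e^{\nu p}pm'(t)+O(p^2)$.

For $\eta=0$ we have thus proved (\ref{res}). In general, $|T_kg|$ is bounded by the operator with parameter $\xi$ applied to $|g|$. So (\ref{cor}), with parameter $\xi$, applies to $E_k=|M_k-F_k|$.
\end{proof}

\paragraph{9. Local limit theorem and large deviations}
To invert the generating functions we need a bound away from the real axis. We obtain it by splitting one selection into two with the same total increment. This is a variant of the extraction of a Bernoulli component \cite{McD}.

\begin{lemma}\label{smooth}
Uniformly for $\xi$ in a compact real interval and $|\eta|\le\pi$,
$$|M_k(p,\xi+i\eta)|\le Ce^{-c\eta^2z}M_k(p,\xi),\qquad|m(t,\xi+i\eta)|\le Ce^{-c\eta^2z}m(t,\xi).$$
\end{lemma}
\begin{proof}
Put $\zeta=\xi+i\eta$. Let $\Gamma(x)\le1$ be the supremum of $|M_k(p,\zeta)|/M_k(p,\xi)$ over the states with $\sqrt{2kp}\ge x$.

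Start from a state with $z$ large, and set $\Delta=z/k\le2/z$ and $\ell=\lceil1/\Delta\rceil$. Run the strategy for $\ell$ steps, stopping early if a third selection is made. By (\ref{vbounds}), (\ref{win1}) and induction on the steps, every acceptance interval met has length between $\Delta/2$ and $2\Delta$, while $k$ and $p$ change by factors $1+O(1/z)$. So the final state $(k',p')$ has $\sqrt{2k'p'}\ge z-d$, for an absolute constant $d$.

Let $\mu_j$ be the distribution of $p'$ restricted to the event of exactly $j$ selections, $j=1,2$. On these events $k'=k-\ell$. At a point $q\in[p-\Delta/2,p-\Delta/4]$, the densities of $\mu_1$ and $\mu_2$ are at least
$$\ell(1-2\Delta)^\ell\qquad\text{and}\qquad\binom\ell2(1-2\Delta)^\ell(p-q),$$
respectively. Both exceed $c/\Delta$. Hence $\mu_1$ and $\mu_2$ dominate a common measure $\mu$ on this interval, with mass bounded away from $0$. On the same interval $M_{k-\ell}(q,\xi)\ge cM_k(p,\xi)$, by Lemma \ref{fixedmgf}.

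Expand $M_k(p,\zeta)$ by the Markov property at the final state. The two copies of $\mu$ contribute $(e^\zeta+e^{2\zeta})\int M_{k-\ell}(q,\zeta)\,\mu({\rm d}q)$, and
$$|e^\zeta+e^{2\zeta}|\le(1-c\eta^2)(e^\xi+e^{2\xi}).$$
Bounding the other contributions by their absolute values gives
$$|M_k(p,\zeta)|\le\Gamma(z-d)(1-c\eta^2)M_k(p,\xi).$$
Thus $\Gamma(x)\le(1-c\eta^2)\Gamma(x-d)$ for large $x$, and iteration proves the first bound.

For fixed $t$, Lemma \ref{fixedmgf} shows that $M_k(t/k,\zeta)\to m(t,\zeta)$ for real $\zeta$. By Vitali's theorem this holds for all $\zeta$, and the second bound follows.
\end{proof}

Now let $j/z$ stay in a compact subset of $(0,\infty)$, and define $\xi$ by $\rho'(\xi)=j/z$. Let $M(\zeta)$ stand for $m(t,\zeta)$, or for $M_n(1,\zeta)$ with $t=n$. The probability of length $j$ is
$$\frac{M(\xi)e^{-j\xi}}{2\pi}\int_{-\pi}^\pi\frac{M(\xi+i\eta)}{M(\xi)}\,e^{-ij\eta}\dd\eta.$$
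By Lemma \ref{smooth}, the range $|\eta|>z^{-1/2}\log z$ contributes $O(e^{-c\log^2z})$ to the integral. On the remaining range, Theorem \ref{modphi} and Lemma \ref{fixedmgf} show that the integrand is $e^{-z\rho''(\xi)\eta^2/2}+O(z^{-2\delta})$ for some $\delta>0$. So the integral equals
$$\sqrt{\frac{2\pi}{z\rho''(\xi)}}\,\big(1+O(z^{-\delta})\big).$$
The same two results evaluate $M(\xi)$, and we obtain part (d) of the theorem below. This last step is the usual passage from mod-$\phi$ convergence to precise deviations, see \cite{FMN}.

\paragraph{10. Summary}
We collect the results, recalling that $z=\sqrt{2t}$ and that $\rho,A,\beta$ are given by (\ref{rho}) and (\ref{Abeta}), with $\gamma=1/6$ for the optimal strategy.

\begin{thm}\label{final}
\noindent
\begin{enumerate}
\item[\rm(a)] In the Poisson problem the optimal expected length has an expansion to all orders,
$$v(t)=\sqrt{2t}-\frac1{12}\log t+c^*+\frac1{72z}+\frac1{864z^2}-\frac{31}{155520z^3}+\cdots,$$
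in which all negative powers of $z$ have rational coefficients. For every $r,N\ge1$ the $r$th cumulant of $L(t)$ equals
$$\rho^{(r)}(0)z+\beta^{(r)}(0)\log z+\psi^{(r)}(0)+\sum_{j=1}^{N-1}b_j^{(r)}(0)z^{-j}+O(z^{-N}).$$
In particular, with a constant $c_2$,
$$\Var\,L(t)=\frac{\sqrt{2t}}3+\frac1{72}\log t+c_2-\frac1{108\sqrt{2t}}+O(t^{-1}).$$

\item[\rm(b)] Cumulant expansions of the same form hold for every continuous control that has a complete expansion $\theta=1+\gamma/z+\cdots$ in powers of $1/z$.

\item[\rm(c)] For the sample of size $n$ there is a constant $b$ such that $v_n=v(n+\frac18\log n+b)+O(n^{-1})$. With $c^*$ and $c_2$ as in {\rm(a)}, and for every $\epsilon>0$,
\begin{align*}
v_n&=\sqrt{2n}-\frac1{12}\log n+c^*+\frac{\frac18\log n+b+\frac1{72}}{\sqrt{2n}}-\frac{\log n}{96n}+O(n^{-1}),\\
\Var\,L_n&=\frac{\sqrt{2n}}3+\frac1{72}\log n+c_2-\frac12+O(n^{-1/2+\epsilon}).
\end{align*}

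\item[\rm(d)] For each compact subset of $(0,\infty)$ there is $\delta>0$ such that, uniformly for integers $j$ with $j/z$ in this set and $\xi$ defined by $\rho'(\xi)=j/z$, the optimal lengths satisfy
$$\prob(L(t)=j)=\frac{z^{\beta(\xi)}\,e^{z\rho(\xi)-j\xi+\psi(\xi)}}{\sqrt{2\pi z\rho''(\xi)}}\,\big(1+O(t^{-\delta})\big)$$
and, with $z=\sqrt{2n}$,
$$\prob(L_n=j)=\exp\Big(-\frac{\rho(\xi)^2}{4A(\xi)}\Big)\,\prob(L(n)=j)\,\big(1+O(n^{-\delta})\big).$$
\end{enumerate}
\end{thm}

For $j=z+O(\sqrt z)$, both probabilities in (d) are asymptotic to the normal density with mean $z$ and variance $z/3$. This is the local form of the central limit theorems in \cite{BD2,ANS,GS}.

\vskip0.2cm\noindent
{\bf Remark} Part (b) covers the strategy with relative window $h/t=\sqrt{2/t}\wedge1$, denoted $\varphi_0$ in \cite{GS}. Its control is $\theta=z-\sqrt{z^2-2z}$ for $z\ge2$, so $\gamma=1/2$. By (\ref{taylor}) the logarithmic term in its variance is $-\frac1{24}\log t$. The coefficient $+\frac1{24}$ stated for $\varphi_0$ in the preprint version of \cite{GS} belongs to the control with $\gamma=0$.

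\vskip0.2cm\noindent
{\bf Remark} For the fixed sample we have not obtained expansions to all orders, nor expansions of the cumulants beyond the second. The Taylor step in Theorem \ref{fixed} cannot be continued indefinitely, because $v'''$ has a jump at $t_1$. Whether $v_n$ has a complete expansion in the terms $n^{-j/2}(\log n)^l$ remains open. The constants $c^*$, $c_2$ and $b$ are shown to exist but are not evaluated.

\end{document}
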